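\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title[A short proof of the Hirose--Sato theorem]
{A short proof of the Hirose--Sato theorem on the level 2 mapping class group
of a non-orientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $g\ge4$, Hirose and Sato found a minimal generating set and the
abelianization of the level 2 mapping class group of a closed non-orientable
surface of genus $g$. We give a short proof of their results, using one relation
read off from a decagon and the dihedral group of order 8.
\end{abstract}
\maketitle

\section{Introduction}

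Write $N_g$ for the closed non-orientable surface of genus $g$ and
$\mathcal{M}(N_g)$ for its mapping class group. The \emph{level $2$ mapping
class group} $\Gamma_2(N_g)$ consists of the mapping classes that act as the
identity on $H=H_1(N_g;\Z/2\Z)$. It contains the $Y$-homeomorphisms introduced by
Lickorish \cite{Lickorish}. Szepietowski proved that these generate it
\cite{Sz1}, and then found a finite generating set \cite{Sz2}. Hirose and Sato
\cite{HS} cut this set down to a minimal one and computed the abelianization.
Their result underlies later work on involution generators \cite{AMPY} and on
the level 2 twist subgroup \cite{KO,Kobayashi}. The purpose of this note is to
give it a simpler proof.

We begin with the generators. Let $\mu$ be a one-sided simple closed curve, and
let $\nu$ be an oriented simple closed curve crossing $\mu$ exactly once. Pushing
a M\"obius band neighborhood of $\mu$ once around $\nu$ gives a mapping class
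$Y_{\mu,\nu}$; the construction is recalled in Section~\ref{sec:gen}. It is a
\emph{$Y$-homeomorphism} when $\nu$ is two-sided, but, as in \cite{Sz2}, we also
allow $\nu$ to be one-sided. The symbol $T_\delta$ stands for a Dehn twist about
a two-sided curve $\delta$.

For $1\le i\le g$, let $B_i\subset S^2=\mathbb{R}^2\cup\{\infty\}$ be the open
disk with center $(i,0)$ and radius $1/4$. We obtain $N_g$ by deleting these
disks and identifying antipodal points of each $\partial B_i$. The circle
$\partial B_i$, oriented counterclockwise, doubly covers a one-sided curve
$\alpha_i$. Its leftmost point $p_i$ is identified with its rightmost point
$q_i$. Let $U$ be the part of $S^2-\bigcup_i B_i$ in the closed upper hemisphere;
it is a disk. For $I=\{i_1<\dots<i_k\}$ with $k\ge2$, take disjoint chords of $U$
from $q_{i_1}$ to $p_{i_2}$, from $q_{i_2}$ to $p_{i_3}$, and so on cyclically,
the last from $q_{i_k}$ to $p_{i_1}$. They form a simple closed curve $\alpha_I$
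in $N_g$ (Figure~\ref{fig:alpha}). It crosses $\alpha_i$ once if $i\in I$, misses
$\alpha_i$ otherwise, and is two-sided exactly when $k$ is even. Put
\[
Y_{i;j}=Y_{\alpha_i,\alpha_{\{i,j\}}},\qquad
T_I=T_{i_1,\dots,i_k}=T_{\alpha_I}\quad(k\text{ even}).
\]
The direction of the twist $T_I$ will not matter.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[scale=1.6]
\fill[gray!20] (0.75,0) arc (180:0:0.25) to[bend left] (1.75,0)
  arc (180:0:0.25) .. controls (2.6,0.6) and (3.4,0.6) .. (3.75,0)
  arc (180:0:0.25) to[bend left] (4.75,0)
  arc (180:0:0.25) to[bend left] (5.75,0)
  arc (180:0:0.25) .. controls (7.4,1.3) and (-0.4,1.3) .. (0.75,0);
\foreach \i in {1,...,6}{\draw (\i,0) circle (0.25);
  \node at (\i,0) {\small $B_{\i}$};}
\draw[very thick] (1.25,0) to[bend left] (1.75,0);
\draw[very thick] (2.25,0) .. controls (2.6,0.6) and (3.4,0.6) .. (3.75,0);
\draw[very thick] (4.25,0) to[bend left] (4.75,0);
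\draw[very thick] (5.25,0) to[bend left] (5.75,0);
\draw[very thick] (6.25,0) .. controls (7.4,1.3) and (-0.4,1.3) .. (0.75,0);
\node at (4.5,0.55) {$\Delta$};
\end{tikzpicture}
\caption{The curve $\alpha_I$ (thick) for $I=\{1,2,4,5,6\}$, and the decagon
$\Delta$ used in Lemma~\ref{lem:decagon}.}
\label{fig:alpha}
\end{figure}

We start from the same three results of Szepietowski as \cite{HS} does.

\begin{theorem}[Szepietowski]\label{thm:sz}
Let $g\ge4$, and let $\mathcal{Y}$ be the group generated by the $Y_{i;j}$ with
$1\le i\le g-1$, $1\le j\le g$ and $i\ne j$.
\begin{enumerate}
\item[(a)] $\mathcal{Y}$ and the $T_I^2$ with $|I|=4$ together generate
$\Gamma_2(N_g)$ \textup{\cite[Theorem 3.2 and Remark 3.10]{Sz2}}.
\item[(b)] $\mathcal{Y}$ contains $Y_{\alpha_i,\nu}$ for every $1\le i\le g$ and
every simple closed curve $\nu$ crossing $\alpha_i$ exactly once
\textup{\cite[Lemma 3.6]{Sz2}}.
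\item[(c)] $\Gamma_2(N_g)$ is generated by involutions
\textup{\cite[Theorems 3.7 and 5.5]{Sz1}}.
\end{enumerate}
\end{theorem}

Part (a) uses $\binom g4$ squares of Dehn twists. The results of Hirose and Sato,
which we prove below, say that $\binom{g-1}3$ of them suffice and that no smaller
generating set exists.

\begin{theorem}[{\cite[Theorem 1.2]{HS}}]\label{thm:gen}
For $g\ge4$, the following elements generate $\Gamma_2(N_g)$:
\begin{enumerate}
\item $Y_{i;j}$, where $1\le i\le g-1$, $1\le j\le g$ and $i\ne j$;
\item $T_{1,j,k,l}^2$, where $1<j<k<l\le g$.
\end{enumerate}
\end{theorem}

The number of these elements is
\[
n=(g-1)^2+\binom{g-1}{3}=\binom g3+\binom g2 .
\]

\begin{corollary}[{\cite[Corollary 1.3]{HS}}]\label{cor:min}
For $g\ge4$, every generating set of $\Gamma_2(N_g)$ has at least $n$ elements.
Thus the one in Theorem~\ref{thm:gen} is minimal.
\end{corollary}

In Section~\ref{sec:gen} we prove Theorem~\ref{thm:gen}. The proof in \cite{HS}
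expands a chain relation into fifteen squares of Dehn twists, identifies them by
means of nine isotopies of curves, and treats the boundary twist separately. We
instead push a curve $\alpha_I$ with $|I|=5$ around the boundary of a disk.

In Section~\ref{sec:chi} we use the dihedral group of order 8 to define
homomorphisms $\Gamma_2(N_g)\to\Z/2\Z$. In Section~\ref{sec:lower} we list $n$ of
them whose values on the generators form a unitriangular matrix. This replaces
the Magnus expansion, the analysis of $S_3$-invariant tensors and the passage
from the pointed to the closed surface in \cite{HS}. The resulting bounds,
Lemmas~\ref{lem:upper} and~\ref{lem:lower}, give the abelianization.

\begin{theorem}[{\cite[Theorem 1.4]{HS}}]\label{thm:abel}
For $g\ge4$, we have
$H_1(\Gamma_2(N_g);\Z)\cong(\Z/2\Z)^{\binom g3+\binom g2}$.
\end{theorem}

\section{A minimal generating set for $\Gamma_2(N_g)$}\label{sec:gen}

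Mapping classes are composed as functions, and loops are concatenated from left
to right.

We recall Szepietowski's crosscap pushing map \cite[Section 2.3]{Sz1}. Collapsing
a one-sided simple closed curve $\mu$ to a point $*$ gives a closed surface
$N_g/\mu$, orientable or not, whose real blow-up at $*$ is $N_g$.
Diffeomorphisms and isotopies fixing $*$ lift to the blow-up. Hence pushing $*$
around loops defines a map
\[
\psi_\mu\colon\pi_1(N_g/\mu,*)\to\mathcal{M}(N_g),\qquad
\psi_\mu(uv)=\psi_\mu(v)\psi_\mu(u).
\]
A simple closed curve $\nu$ crossing $\mu$ once becomes a simple loop $\bar\nu$
based at $*$, and $Y_{\mu,\nu}=\psi_\mu(\bar\nu)$.

The first lemma and its proof are due to Szepietowski \cite[Lemma 3.5]{Sz2}, who
applies it to the curves $\alpha_I$ with $|I|=3$. We will apply it with $|I|=5$.

\begin{lemma}\label{lem:square}
Let $\mu$ and $\nu$ be one-sided simple closed curves crossing exactly once, and
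let $\delta$ be a boundary component of a regular neighborhood $M$ of
$\mu\cup\nu$. Then $T_\delta^2=Y_{\mu,\nu}^{\pm1}\,Y_{\nu,\mu}^{\pm1}$ for some
choice of the two signs.
\end{lemma}

\begin{proof}
The surface $M$ is a projective plane with two holes, in which $\mu$ and $\nu$
are lines. So $M-(\mu\cup\nu)$ consists of collars $A$ and $A'$ of the two
boundary curves $\delta$ and $\delta'$. The quotients $M/\mu$ and $M/\nu$ are
annuli with cores $\bar\nu$ and $\bar\mu$. Orient them so that the orientations
agree on $A$. They then disagree on $A'$, since otherwise they would orient
$M$ minus a point.

Pushing a point around the core of an oriented annulus gives a right twist about
one boundary curve and a left twist about the other \cite[Fact 4.7]{FM}. Taking
$T_\delta$ and $T_{\delta'}$ to have the same handedness in $M/\mu$, we get
$Y_{\mu,\nu}^{\pm1}=T_\delta T_{\delta'}^{-1}$ and
$Y_{\nu,\mu}^{\pm1}=T_{\delta'}T_\delta$. Now multiply.
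\end{proof}

\begin{lemma}\label{lem:decagon}
Let $I=\{i_1<\dots<i_5\}$ and $\mu=\alpha_I$. Then
\begin{gather}
Y_{\mu,\alpha_{i_1}}Y_{\mu,\alpha_{i_2}}Y_{\mu,\alpha_{i_3}}
Y_{\mu,\alpha_{i_4}}Y_{\mu,\alpha_{i_5}}=1,\label{eq:five}\\
T_{I-\{i\}}^2=Y_{\mu,\alpha_i}^{\pm1}\,Y_{\alpha_i,\mu}^{\pm1}
\qquad(i\in I).\label{eq:face}
\end{gather}
\end{lemma}

\begin{proof}
The five chords of $\mu$ and the upper halves of the five circles $\partial B_i$,
$i\in I$, bound a decagon $\Delta$ in the disk $U$. In $N_g/\mu$ each chord
collapses to $*$, and the upper half of $\partial B_i$, traversed from $q_i$ to
$p_i$, becomes the loop $\bar\alpha_i$. So $\Delta$ is a null-homotopy of
$\bar\alpha_{i_5}\cdots\bar\alpha_{i_1}$. Applying $\psi_\mu$ gives
\eqref{eq:five}.

Let $i\in I$. The two boundary curves of a regular neighborhood of
$\mu\cup\alpha_i$ follow $\mu$, except that they bypass the $i$-th crosscap, one
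above $B_i$ and one below. Passing above $B_i$ joins the chord ending at $p_i$
and the chord starting at $q_i$ into a single chord of $U$. The first boundary
curve is therefore isotopic to $\alpha_{I-\{i\}}$, and Lemma~\ref{lem:square}
gives \eqref{eq:face}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
Call $G$ the group that the listed elements generate. By
Theorem~\ref{thm:sz}(a), it is enough to find $T_J^2$ in $G$ when $|J|=4$ and
$1\notin J$. Put $I=\{1\}\cup J$ and $\mu=\alpha_I$. For $i\in I$ we have
$Y_{\alpha_i,\mu}\in G$ by Theorem~\ref{thm:sz}(b), so \eqref{eq:face} shows that
\[
T_{I-\{i\}}^2\in G\iff Y_{\mu,\alpha_i}\in G .
\]
The left side holds for the four indices $i\ne1$, because then $I-\{i\}$
contains $1$. Thus four of the five factors in \eqref{eq:five} lie in $G$, and
so does the remaining factor $Y_{\mu,\alpha_1}$. Hence
$T_J^2=T_{I-\{1\}}^2\in G$.
\end{proof}

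\begin{lemma}\label{lem:upper}
For $g\ge4$, the group $H_1(\Gamma_2(N_g);\Z)$ is a quotient of $(\Z/2\Z)^n$.
\end{lemma}

\begin{proof}
It has $n$ generators by Theorem~\ref{thm:gen}, and it is annihilated by $2$ by
Theorem~\ref{thm:sz}(c).
\end{proof}

\section{The homomorphisms $\chi\colon\Gamma_2(N_g)\to\Z/2\Z$}\label{sec:chi}

Choose a base point in the interior of $U$, and let $x_i$ be the loop that runs
in $U$ to $p_i$ and returns in $U$ from $q_i$. These loops give the standard
presentation
\[
\pi=\pi_1(N_g)=\langle x_1,\dots,x_g\mid x_1^2\cdots x_g^2\rangle .
\]
The curve $\alpha_i$ is freely homotopic to $x_i$, and $\alpha_I$ is freely
homotopic to $x_I=x_{i_1}\cdots x_{i_k}$.

Let $D=\langle s,t\mid s^2,\,t^2,\,(st)^4\rangle$ be the dihedral group of order
$8$. Its center is $Z=\{1,(st)^2\}\cong\Z/2\Z$, and $D/Z\cong(\Z/2\Z)^2$. In
particular every square in $D$ lies in $Z$. Throughout this section we fix a
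homomorphism $\rho\colon\pi\to D$ and an index $m$ such that
\begin{equation}\label{eq:central}
\rho(x_m)\text{ commutes with every element of }\rho(\pi).
\end{equation}
For $f\in\Gamma_2(N_g)$, choose an automorphism $f_*$ of $\pi$ induced by $f$,
and set
\[
\chi(f)=\rho(x_m)^{-1}\rho(f_*x_m).
\]

\begin{lemma}\label{lem:hom}
The element $\chi(f)$ lies in $Z$ and depends only on the free homotopy class of
the oriented curve $f(\alpha_m)$. The map $\chi\colon\Gamma_2(N_g)\to Z$ is a
homomorphism.
\end{lemma}

\begin{proof}
The composite $\pi\to D\to D/Z$ factors through $H$, on which $f$ acts trivially.
Hence $\rho(f_*x)=\rho(x)d_f(x)$ with $d_f(x)\in Z$ for all $x\in\pi$, and
$\chi(f)=d_f(x_m)$. By \eqref{eq:central}, $\rho(f_*x_m)$ also commutes with
$\rho(\pi)$, so $\rho$ is constant on the conjugacy class of $f_*x_m$. This
proves the first assertion.

Since $Z$ is central, $d_f\colon\pi\to Z$ is a homomorphism, so it too factors
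through $H$. For $h\in\Gamma_2(N_g)$ it follows that
\[
\rho(f_*h_*x_m)=\rho(h_*x_m)\,d_f(h_*x_m)=\rho(x_m)\,d_h(x_m)\,d_f(x_m).
\]
That is, $\chi(fh)=\chi(f)\chi(h)$.
\end{proof}

\begin{lemma}\label{lem:values}
For $a\ne b$ and for $|I|$ even,
\[
\chi(Y_{a;b})=
\begin{cases}\rho(x_a)^2&\text{if }m\in\{a,b\},\\ 1&\text{otherwise,}\end{cases}
\qquad
\chi(T_I^2)=
\begin{cases}\rho(x_I)^2&\text{if }m\in I,\\ 1&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
In the two cases marked ``otherwise'', the map is supported away from $\alpha_m$.
In each of the other three cases the image of $\alpha_m$ is freely homotopic to
$x_mu^2$, with $u$ as follows.
\begin{itemize}
\item If $m\in I$, then $T_I^2$ inserts two turns around $\alpha_I$ at the single
point where $\alpha_m$ crosses $\alpha_I$. So $u$ is a conjugate of $x_I^{\pm1}$.
\item If $m=a$, then $Y_{a;b}$ reverses $\alpha_m$, because pushing $*$ around
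the one-sided loop $\bar\alpha_{\{a,b\}}$ in $N_g/\alpha_a$ reverses the local
orientation at $*$. So $u=x_a^{-1}$.
\item If $m=b$, then the M\"obius band pushed by $Y_{a;b}$ runs into $\alpha_m$
once and drags it along. This adds to $\alpha_m$ a detour that goes to the band,
once around its boundary, and back. That boundary is freely homotopic to
$x_a^{\pm2}$, so $u$ is a conjugate of $x_a^{\pm1}$.
\end{itemize}
The value of $\chi$ is then $\rho(u)^2$. As it lies in $Z$, it does not change
when $u$ is conjugated or inverted.
\end{proof}

\begin{remark}
The argument of Lemma~\ref{lem:hom} goes back to Johnson \cite{Johnson}. Indeed,
$\chi$ is a coordinate of the mod $2$ Johnson homomorphism in the form given in
\cite[Appendix A]{HS}. Condition \eqref{eq:central} selects coordinates that
need no base point.
\end{remark}

\section{A lower bound}\label{sec:lower}

It remains to choose $n$ suitable pairs $(\rho,m)$.

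\begin{lemma}\label{lem:lower}
For $g\ge4$, the group $\Gamma_2(N_g)$ maps onto $(\Z/2\Z)^n$.
\end{lemma}

\begin{proof}
We attach a homomorphism to each generator $Y_{i;j}$ or $T_{1,j,k,l}^2$ of
Theorem~\ref{thm:gen}, by the choices
\[
\begin{array}{llll}
\chi_{i;j}:   &\quad\rho(x_i)=st,&\quad\rho(x_g)=(st)^{-1},&\quad m=j,\\[3pt]
\chi_{j,k,l}: &\quad\rho(x_j)=s, &\quad\rho(x_k)=t,        &\quad m=l,
\end{array}
\]
where $\rho$ sends all other generators of $\pi$ to $1$. In both cases $\rho$
kills $x_1^2\cdots x_g^2$. Condition \eqref{eq:central} holds in the first case
because $\rho(\pi)$ is cyclic, and in the second because $\rho(x_l)=1$.

We evaluate these on the generators $Y_{a;b}$ (where $a<g$) and $T_{1,a,b,c}^2$
by Lemma~\ref{lem:values}.
\begin{itemize}
\item $\chi_{i;j}(Y_{a;b})\ne1$ exactly when $a=i$ and $j\in\{a,b\}$, that is,
when $(a,b)=(i,j)$.
\item $\chi_{j,k,l}(Y_{a;b})=1$ always, since $s^2=t^2=1$.
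\item $\chi_{j,k,l}(T_I^2)\ne1$ exactly when $j,k,l\in I$, since $\rho(x_I)$ is
$st$ if $j,k\in I$ and is one of $1,s,t$ otherwise. For $I=\{1<a<b<c\}$ this means
$(a,b,c)=(j,k,l)$.
\end{itemize}
Identify $Z$ with $\Z/2\Z$. The $n\times n$ matrix of values, with rows indexed
by homomorphisms and columns by generators, is then
\[
\begin{pmatrix}\mathrm{Id}&*\\0&\mathrm{Id}\end{pmatrix}.
\]
It is invertible, so the product of the $n$ homomorphisms is surjective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min} and Theorem~\ref{thm:abel}]
A group that maps onto $(\Z/2\Z)^n$ needs at least $n$ generators, which is
Corollary~\ref{cor:min}. The surjection of Lemma~\ref{lem:lower} factors through
$H_1(\Gamma_2(N_g);\Z)$, and this group has at most $2^n$ elements by
Lemma~\ref{lem:upper}. The induced map $H_1(\Gamma_2(N_g);\Z)\to(\Z/2\Z)^n$ is
therefore an isomorphism.
\end{proof}

\begin{remark}
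The $\chi_{i;j}$ see only the action on $H_1(N_g;\Z/4\Z)$. They amount to the
homomorphism with which Szepietowski \cite[Section 4]{Sz2}, following Lee and
Szczarba \cite{LS}, obtained the lower bound $(g-1)^2$. He also settled the case
$g=4$ there, using a presentation of $\mathcal{M}(N_4)$.
\end{remark}

\end{document}
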